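\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
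\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Stability of coherent sheaves in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coherent sheaf on projective space can be specified by a matrix of polynomials. We study the complexity of deciding from this matrix whether the sheaf is stable. Our main result is that, in fixed dimension, the Harder--Narasimhan filtration can be computed in deterministic polynomial time, and that Gieseker stability and polystability can be decided in polynomial time. The same holds for Higgs sheaves and twisted quiver sheaves. When the dimension is part of the input, slope semistability can be decided in randomized polynomial time, whereas Gieseker semistability is coNP-hard. The main tool is the non-commutative rank of a space of matrices.
\end{abstract}

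\maketitle

\section{Introduction}

Stability is the condition under which vector bundles form moduli spaces \cite{HL} and carry canonical metrics \cite{Do,UY}. It has the same role for bundles with extra structure, such as Higgs bundles and, more generally, twisted quiver bundles \cite{AG,Sch}. Its failure is measured by the Harder--Narasimhan filtration, which also governs invariants of commutative algebra such as Hilbert--Kunz multiplicities \cite{Br}.

The definition of stability involves all subsheaves, so it is not evident how to check it on a given example. Algorithms for semistability were found by Kaid--Kasprowitz \cite{KK} for kernel bundles on projective space and by Brenner--Steinbuch \cite{BS} for bundles on curves. They look for sections of exterior and symmetric powers, whose size is exponential in the rank. On a curve, Faltings' cohomological criterion \cite{Fa}, in Popa's effective form \cite{Po}, suggests a randomized test for semistability.

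This raises the question whether stability can be decided, and the Harder--Narasimhan filtration computed, in deterministic polynomial time. To our knowledge this was open even for vector bundles on curves. We answer it affirmatively in every fixed dimension, and we determine what happens to semistability when the dimension varies.

A sheaf on $\PP^N$ is given by a homogeneous presentation matrix. A twisted quiver sheaf is given by one such matrix for each vertex and a further matrix for each arrow. Its stability depends on a parameter $\alpha$, and $\alpha=0$ gives Gieseker stability. Polynomial time means polynomial in the sizes of the matrices, the degrees which occur, the numerators and common denominator of $\alpha$, and the bit length of the coefficients. The rank, the support and the quiver are all part of the input, and the quiver may have oriented cycles. The first main result is the following (see Theorem~\ref{thm:main} and Corollary~\ref{cor:pure}).

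\begin{thma}
Fix $N$, and let $k$ be $\Q$ or a finite field. For a pure twisted quiver sheaf $E$ of positive dimension on $\PP^N_k$, one can, in deterministic polynomial time,
\begin{itemize}
\item[(1)] compute the Harder--Narasimhan filtration of $E$, in the sense of Gieseker and in the sense of slopes;
\item[(2)] decide whether $E$ is $\alpha$-semistable, $\alpha$-stable or $\alpha$-polystable over $\bar k$.
\end{itemize}
\end{thma}

In particular this applies to vector bundles and Higgs bundles on curves of arbitrary genus. We also deduce that slope stability, and the existence of a Hermitian--Einstein metric, can be decided in polynomial time for vector bundles on smooth subvarieties of $\PP^N_\Q$ (Corollary~\ref{cor:HE}).

The exponent of the running time depends on $N$. If $N$ is allowed to vary, the two notions of semistability behave differently (see Theorem~\ref{thm:unbounded}).

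\begin{thmb}
Consider torsion-free sheaves on $\PP^N_\Q$, given as cokernels modulo torsion, with $N$ part of the input.
\begin{itemize}
\item[(1)] The ranks and degrees in the slope Harder--Narasimhan filtration can be computed in randomized polynomial time.
\item[(2)] Deciding Gieseker semistability is coNP-hard, already in rank two.
\end{itemize}
\end{thmb}

The closest earlier results concern representations of quivers in vector spaces. Garg--Gurvits--Oliveira--Wigderson \cite{GGOW} and Ivanyos--Qiao--Subrahmanyam \cite{IQS} computed the non-commutative rank in polynomial time. Huszar \cite{Hu} and Cheng \cite{Ch} applied this to semistability and Harder--Narasimhan filtrations for acyclic quivers. Sheaves are related to such representations by the construction of \'Alvarez-C\'onsul--King \cite{AK}, and Harder--Narasimhan filtrations of sheaves are known to be asymptotically detected by invariant theory \cite{GSZ,Ho}. Our task is to make such a comparison with data of polynomial size. We do this by evaluating sections at finitely many points, an idea which goes back to Seshadri's construction of the moduli space \cite{Se}. Theorem~B rests on a restriction theorem whose bound is independent of the dimension, proved by adapting the method of Flenner \cite{Fl}.

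Section~\ref{sec:basic} fixes the definitions and recalls the results we use. In Section~\ref{sec:bounds} we show that stability can be read off in a single degree of polynomial size, and in Section~\ref{sec:linear} we turn this into a problem on spaces of matrices. Section~\ref{sec:plane} contains the restriction theorem. The main theorems are proved in Section~\ref{sec:main}.

\section{Definitions and known results}\label{sec:basic}

Let $k$ be a field, let $d\geq1$, and let $S=k[x_0,\dots,x_d]$.

\subsection{Twisted quiver sheaves}
Let $Q$ be a finite quiver with head and tail maps $h,t$, and attach an integer $\ell_a\geq0$ to each arrow $a$.

\begin{definition}
A \emph{twisted quiver sheaf} $E$ on $\PP^d$ consists of a coherent sheaf $E_i$ for each vertex $i$ and a morphism $\varphi_a\colon E_{ta}\to E_{ha}(\ell_a)$ for each arrow $a$. Its rank, degree and Hilbert polynomial $P_E$ are those of $\bigoplus E_i$. A subobject $F\subset E$ is \emph{saturated} if every $E_i/F_i$ is torsion-free.
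\end{definition}

\begin{remark}
A morphism $E_{ta}\otimes M\to E_{ha}$ twisted by any coherent sheaf $M$ can be replaced by several arrows of the above kind, using a surjection $\cO(-\ell)^m\to M$. This does not change the subobjects. In this way Higgs sheaves are included.
\end{remark}

\subsection{Stability}
A \emph{stability parameter} is a collection $\alpha=(\alpha_i)$ of rational polynomials of degree less than $d$. Put
\[
P^\alpha_E=P_E+\sum_i\alpha_i\rk E_i,\qquad p^\alpha_E=P_E^\alpha/\rk E.
\]
Polynomials are ordered by their values at large arguments.

\begin{definition}
A non-zero torsion-free $E$ is \emph{$\alpha$-semistable} if $p_F^\alpha\leq p_E^\alpha$ for every non-zero proper subobject $F$. It is \emph{$\alpha$-stable} if these inequalities are strict, and \emph{$\alpha$-polystable} if it is a direct sum of $\alpha$-stable objects with the same $p^\alpha$.
\end{definition}

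The polynomial $P^\alpha$ is additive, and it is positive on non-zero torsion objects. The following facts are therefore proved as for sheaves \cite[\S\S1.2--1.5]{HL}. The $\alpha$-semistable objects with a given $p^\alpha$, together with $0$, form an abelian category of finite length. Every torsion-free $E$ has a unique \emph{Harder--Narasimhan filtration}
\[
0=E^0\subset E^1\subset\dots\subset E^l=E
\]
with $\alpha$-semistable quotients whose polynomials $p_j=p^\alpha_{E^j/E^{j-1}}$ satisfy $p_1>\dots>p_l$. It commutes with field extension. Merging consecutive quotients whose $p_j$ have the same coefficient in degree $d-1$ gives the \emph{slope} Harder--Narasimhan filtration.

For $\rk E^{j-1}\leq\rho\leq\rk E^j$ set $\Pi_\rho=P^\alpha_{E^{j-1}}+(\rho-\rk E^{j-1})p_j$. Intersecting a subobject $F$ with the filtration shows that
\begin{equation}\label{eq:polygon}
P_F^\alpha\leq\Pi_{\rk F}.
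\end{equation}
If $\rk F=\rk E^j$, then equality holds only for $F=E^j$.

\subsection{Presentations}
A \emph{presentation} consists of homogeneous matrices $A_i\colon R_i\to T_i$ between graded free $S$-modules, and homogeneous matrices $T_{ta}\to T_{ha}(\ell_a)$ which send $\im A_{ta}$ into $(\im A_{ha})(\ell_a)$. Let $M_i$ be $\coker A_i$ modulo torsion. The associated sheaves $E_i$ form a torsion-free twisted quiver sheaf $E$, which we assume to have rank $r\geq1$.

Write $T=\bigoplus T_i$ and $M=\bigoplus M_i$. For a saturated subobject $F$, let $M_F\subset M$ be the graded submodule of elements which generically lie in $F$. Its associated sheaf is $\bigoplus F_i$.

The \emph{size} is the least integer $s\geq2$ which bounds
\begin{itemize}
\item the numbers of vertices and arrows, and the twists $\ell_a$;
\item the ranks of $T$ and $\bigoplus R_i$, and the absolute values of the degrees of their generators;
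\item the common denominator $\kappa$ of the coefficients of the $\alpha_i$, and the absolute values of these coefficients.
\end{itemize}
A number is \emph{polynomially bounded} if its absolute value is at most $s^C$, where $C$ depends only on $d$. In particular such bounds do not depend on $k$.

\subsection{Regularity}
Let $L$ be a finitely generated graded $S$-module and let $n>\reg L$. Then $\dim L_n$ is the value of the Hilbert polynomial, and $L_{\geq n}$ is generated in degree $n$ with linear relations. The bounds of Chardin--Fall--Nagel \cite{CFN} imply the following.

\begin{theorem}\label{thm:reg}
There is a constant $C=C(d)$ with the following property. If $m\geq2$ and $L$ has a presentation with at most $m$ generators, in which all generators and relations have degrees in $[-m,m]$, then $\reg L\leq m^C$.
\end{theorem}

Call $L$ \emph{small} if it has such a presentation with $m$ polynomially bounded.

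\begin{lemma}\label{lem:small}
The regularity of a small module and the coefficients of its Hilbert polynomial are polynomially bounded. The kernel, image and cokernel of a homomorphism of small modules are small.
\end{lemma}

\begin{proof}
The graded pieces of a small module in polynomially bounded degrees have polynomially bounded dimension. The first claim therefore follows from Theorem~\ref{thm:reg} and interpolation. A cokernel is clearly small. The two short exact sequences then bound the regularity of the image and of the kernel. This bounds the degrees of their generators and relations, and hence the number of generators.
\end{proof}

Each use of the lemma raises the exponent $C$. The number of successive uses below depends only on the number of variables.

\subsection{Spaces of matrices}
For a linear space $\cB\subset\Hom(W,W')$ and a subspace $U\subset W$, let $\cB(U)$ be the span of the images of $U$. The \emph{deficiency} of $U$ is $\dim U-\dim\cB(U)$. Put $\cB^{[e]}=\cB\otimes\End(k^e)$.

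\begin{theorem}[\cite{IQS}]\label{thm:IQS}
Let $\cB\subset\End(k^m)$ be given by a basis, and suppose that $|k|$ exceeds a suitable fixed power of $m$. With $m^{O(1)}$ arithmetic operations one can deterministically find a subspace of maximal deficiency $c$, and an element of $\cB^{[e]}$ of rank $e(m-c)$ for some $e\leq m+1$. Over $\Q$ this takes polynomial time in the bit length of the input.
\end{theorem}

Rectangular matrices are treated by adding zero rows or columns.

\section{Bounds on subobjects}\label{sec:bounds}

Fix a presentation of size $s$. For a saturated subobject $F$ put
\[
h_F(n)=\dim(M_F)_n+\sum_i\alpha_i(n)\rk F_i.
\]
We show that, for one polynomially bounded $n$, these numbers can replace the polynomials $P^\alpha_F$.

\subsection{Embedding the quotients}

\begin{lemma}\label{lem:embed}
We have $\deg E\leq2s^2$. If $F$ is saturated and $G=E/F$ has rank $q$, then $\deg G\geq-s^2$, and $M/M_F$ embeds in $\bigoplus_{u=1}^qS(b_u)$ with $|b_u-\deg G|\leq s^2$.
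\end{lemma}

\begin{proof}
The image sheaf of $\bigoplus A_i$ contains a subsheaf of the same rank which is a sum of at most $s$ line bundles of degree at least $-s$. Thus the cokernel has degree at most $2s^2$, and dividing by torsion does not raise the degree.

Choose generators $e_1,\dots,e_q$ of $T$, of degrees $c_1,\dots,c_q$, which form a basis of $G$ at the generic point. Then $\deg G\geq-\sum c_u\geq-s^2$. Consider the morphisms
\[
G\longrightarrow\cO\Big(\deg G+\sum_{v\neq u}c_v\Big),\qquad
z\longmapsto e_1\wedge\dots\wedge e_{u-1}\wedge z\wedge e_{u+1}\wedge\dots\wedge e_q.
\]
Together they are generically injective, by Cramer's rule. Since $M/M_F$ is torsion-free, they give the required embedding.
\end{proof}

In particular $M$ is the image of a homomorphism of small free modules, so it is small.

\subsection{Subobjects of low degree}

\begin{lemma}\label{lem:low}
There are polynomially bounded integers $b\geq s^2$ and $n_1$ such that every saturated $F$ with $\deg F<-rb$ satisfies
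\[
h_F(n)<\frac{\rk F}{r}P_E^\alpha(n)\qquad\text{for all }n\geq n_1.
\]
\end{lemma}

\begin{proof}
Let $\rho=\rk F$ and $c=3s^2$. By Lemma~\ref{lem:embed}, $M$ embeds in $\bigoplus S(b_u)$ with $b_u\leq c$. Filter $M_F$ by the coordinates. There are $\rho$ non-zero successive quotients, each a shifted homogeneous ideal. Dividing such an ideal by the greatest common divisor of its elements embeds it in a module $S(m_u)$, where $m_u\leq c$ is the degree of the associated sheaf. Since $\sum m_u=\deg F$, some $m_u$ is less than $-b$. Hence, for $n\geq b$,
\[
h_F(n)\leq(\rho-1)\binom{n+c+d}{d}+\binom{n-b+d}{d}+\sum_i\alpha_i(n)\rk F_i.
\]
Subtract the right hand side from $\frac\rho rP_E^\alpha(n)$. The terms in $n^d$ cancel. The coefficient of $n^{d-1}$ is $b/(d-1)!$ plus a polynomially bounded number independent of $b$. Choose $b$ polynomially bounded and so large that this coefficient is always at least $1$. The other coefficients are then polynomially bounded, so the difference is positive beyond a polynomially bounded $n_1$.
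\end{proof}

\subsection{Critical values}
For $\lambda\in\Q$ put $w_\lambda(F)=h_F(n)-\lambda\rk F$. The next proposition says that the subobject maximizing $w_\lambda$ changes exactly when $\lambda$ crosses one of the \emph{critical values} $p_j(n)$. We use the conventions $p_0(n)=\infty$ and $p_{l+1}(n)=-\infty$.

\begin{proposition}\label{prop:single}
There is a polynomially bounded $n_0>0$, depending only on $s$ and $d$, such that the following holds for $n\geq n_0$.
\begin{itemize}
\item[(1)] We have $p_1(n)>\dots>p_l(n)>\max_i\alpha_i(n)$. Each $E^j$ is generated by $(M_{E^j})_n$, and $h_{E^j}(n)=P^\alpha_{E^j}(n)$.
\item[(2)] If $p_j(n)>\lambda>p_{j+1}(n)$, then $E^j$ is the only saturated subobject maximizing $w_\lambda$.
\item[(3)] If $E$ is $\alpha$-semistable and $\lambda=p^\alpha_E(n)$, then the maximum of $w_\lambda$ is $0$. It is attained exactly by the $F$ with $P_F^\alpha=(\rk F)p^\alpha_E$.
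\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $F$ is saturated and $\deg F\geq-rb$. Then $\deg(E/F)$ is polynomially bounded. By Lemmas~\ref{lem:embed} and~\ref{lem:small}, the modules $M/M_F$ and $M_F$ are small, uniformly in $F$. So $P_F^\alpha$ has polynomially bounded coefficients. Moreover, beyond a polynomially bounded $n$, we have $h_F(n)=P_F^\alpha(n)$ and $(M_F)_n$ generates $F$. By Lemma~\ref{lem:low} all the $E^j$ are of this kind.

For these $F$, consider the polynomials
\[
p_j-p_{j+1},\qquad p_l-\alpha_i,\qquad\Pi_{\rk F}-P_F^\alpha.
\]
Their coefficients are polynomially bounded and have denominators at most $d!\,\kappa r^2$. The first two kinds are positive, and the third is positive or zero by \eqref{eq:polygon}. We can therefore choose a polynomially bounded $n_0\geq n_1$ such that the non-zero ones are positive at every $n\geq n_0$. This gives (1).

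It follows that $\rho\mapsto\Pi_\rho(n)$ is a concave polygon with slopes $p_j(n)$ and vertices at the ranks of the $E^j$. It lies on or above its chord, so by Lemma~\ref{lem:low} the subobjects of degree less than $-rb$ lie strictly below it. Thus every saturated $F$ satisfies $h_F(n)\leq\Pi_{\rk F}(n)$, with equality if and only if equality holds in \eqref{eq:polygon}. Statements (2) and (3) follow.
\end{proof}

\section{Reduction to linear algebra}\label{sec:linear}

Fix a polynomially bounded $n\geq n_0$, and write $V=M_n$ and $V_F=(M_F)_n$. Fix $\lambda\in\Q$ such that all the numbers $\lambda_i=\lambda-\alpha_i(n)$ are positive, and let $\nu$ be a common denominator for them.

\subsection{Subspaces}
For a subspace $V'\subset V$, let $F(V')$ be the smallest saturated subobject $F$ with $V'\subset V_F$. Define
\[
g(V')=\dim V'-\sum_i\lambda_i\rk F(V')_i.
\]
The generic fibre of $F(V')_i$ is spanned by the images of $V'$ under a fixed family of linear maps, one for each path ending at $i$. Hence $g$ is \emph{supermodular}:
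\[
g(V')+g(V'')\leq g(V'\cap V'')+g(V'+V'').
\]
In particular its maximizers are closed under sums and intersections.

\begin{lemma}\label{lem:subspaces}
The functions $g$ and $w_\lambda$ have the same maximum, and $F\mapsto V_F$ is an isomorphism between their ordered sets of maximizers.
\end{lemma}

\begin{proof}
We have $g(V')\leq w_\lambda(F(V'))$, with equality if and only if $V'=V_{F(V')}$. Since $F(V_F)\subset F$ and $\lambda_i>0$, we also have $w_\lambda(F)\leq g(V_F)$, with equality if and only if $F(V_F)=F$.
\end{proof}

\subsection{Evaluation at points}
Put $B=s(n+s^2+s)+1$ and $\beta=B^d$. For $\tau\in k$ let
\[
x(\tau)=(1,\tau,\tau^B,\dots,\tau^{B^{d-1}}).
\]
Under this substitution a non-zero form of degree less than $B$ becomes a non-zero polynomial of degree less than $\beta$.

Call $\tau$ \emph{regular} if every $A_i$ has its generic rank at $x(\tau)$. Then the cokernel sheaf of $A_i$ is locally free near this point, and $E_{i,\tau}=\coker A_i(x(\tau))$ is the fibre of $E_i$. A path from $j$ to $i$, possibly trivial, defines a map $V\to E_{j,\tau}\to E_{i,\tau}$. Let
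\[
\cC_{i,\tau}\subset\Hom(V,E_{i,\tau})
\]
be the span of these maps.

\begin{lemma}\label{lem:points}
Fewer than $\beta$ values of $\tau$ are not regular. For a subspace $V'\subset V$ and regular $\tau$ we have
\[
\dim\cC_{i,\tau}(V')\leq\rk F(V')_i.
\]
Given $V'$, there are fewer than $\beta$ regular values at which one of these inequalities is strict.
\end{lemma}

\begin{proof}
Both at the generic point and at a regular $\tau$, the subrepresentation generated by $V'$ lies in a space of dimension $r$. It is therefore spanned using paths of length less than $r$. Lift a basis of $V'$ to $T$ and apply all such paths ending at $i$. Adjoin the resulting columns to $A_i$ to form a matrix $A_i'$. The two sides of the inequality are the values of $\rk A_i'-\rk A_i$ at $x(\tau)$ and at the generic point. This proves the inequality.

The entries of $A'_i$ have degree at most $n+s^2+s$, and the $A_i'$ have at most $s$ rows in total. Choose a non-zero minor of maximal size in each $A_i'$. The product of these minors has degree less than $B$, and equality holds wherever it does not vanish. The same argument applied to the $A_i$ proves the first claim.
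\end{proof}

Fix an integer $D>\beta r\nu\max_i\lambda_i$. For a set $\Sigma$ of $D$ regular values, define the supermodular function
\[
g^\Sigma(V')=\dim V'-\frac1D\sum_{\tau\in\Sigma}\sum_i\lambda_i\dim\cC_{i,\tau}(V').
\]

\begin{proposition}\label{prop:approx}
Every maximizer of $g^\Sigma$ is a maximizer of $g$. Suppose in addition that $E$ is $\alpha$-semistable and $\lambda=p^\alpha_E(n)$. Then the following holds.
\begin{itemize}
\item[(1)] If $\max g^\Sigma=0$, then $g$ and $g^\Sigma$ have the same maximizers.
\item[(2)] Among any $r\beta$ pairwise disjoint sets $\Sigma$, at least one has $\max g^\Sigma=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:points} and the choice of $D$ give $0\leq g^\Sigma-g<1/\nu$. Since $g$ takes values in $\frac1\nu\Z$, the first claim follows. Under the additional hypothesis $\max g=0$, so (1) follows from $g^\Sigma\geq g$.

For (2), let $\cL$ be the lattice of maximizers of $g$. Choose a maximal chain $0=V^0\subset\dots\subset V^m=V$ in $\cL$. By Lemma~\ref{lem:subspaces} we have $m\leq r$. One of the given sets $\Sigma$ therefore avoids the exceptional values of Lemma~\ref{lem:points} for every $V^j$, and then $g^\Sigma(V^j)=0$ for all $j$.

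Let $V'\in\cL$. The space $(V'\cap V^j)+V^{j-1}$ belongs to $\cL$, so it equals $V^{j-1}$ or $V^j$. Supermodularity, applied to $V'\cap V^j$ and $V^{j-1}$, now gives
\[
g^\Sigma(V'\cap V^j)\leq g^\Sigma(V'\cap V^{j-1}).
\]
Hence $g^\Sigma(V')\leq g^\Sigma(0)=0$. The maximum of $g^\Sigma$ is attained on $\cL$, so it is $0$.
\end{proof}

\subsection{The associated space of matrices}
We encode the weights by multiplicities, in the way which is standard for quiver representations (cf.\ \cite{Ch,Hu}). Let
\[
\cB=\bigoplus_{i,\ \tau\in\Sigma}\cC_{i,\tau}\otimes\Hom(k^{\nu D},k^{\nu\lambda_i})
\ \subset\ \Hom\Big(V\otimes k^{\nu D},\ \bigoplus_{i,\ \tau\in\Sigma}E_{i,\tau}\otimes k^{\nu\lambda_i}\Big).
\]

\begin{lemma}\label{lem:matrix}
For $e\geq1$, the maximal deficiency for $\cB^{[e]}$ is $e\nu D\max g^\Sigma$. It is attained exactly by the subspaces $V'\otimes k^{e\nu D}$ with $V'$ a maximizer of $g^\Sigma$.
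\end{lemma}

\begin{proof}
Given $U\subset V\otimes k^{e\nu D}$, let $V'$ be the smallest subspace with $U\subset V'\otimes k^{e\nu D}$. Then
\[
\cB^{[e]}(U)=\bigoplus_{i,\tau}\cC_{i,\tau}(V')\otimes k^{e\nu\lambda_i}.
\]
So the deficiency of $U$ is at most $e\nu D\,g^\Sigma(V')$, with equality if and only if $U=V'\otimes k^{e\nu D}$.
\end{proof}

\section{Pull-back to the plane}\label{sec:plane}

The usual restriction theorems replace $\PP^d$ by a complete intersection curve, whose degree is exponential in $d$. We use a parametrized surface instead.

Assume that $k$ has characteristic zero and $d\geq2$. Let $\mathbb A$ be the affine space of $(d+1)$-tuples of ternary forms of degree $a\geq1$, and let $\Omega=k(\mathbb A)$. The evaluation map $\ev\colon\mathbb A\times\PP^2\dashrightarrow\PP^d$ is defined and smooth outside a subset of codimension $d+1$. It therefore restricts to a morphism $f\colon\PP^2_\Omega\to\PP^d$, and the preimage under $f$ of a closed subset of $\PP^d_k$ of codimension at least two is finite.

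For a torsion-free sheaf $E$ on $\PP^d_k$, let $E_f$ be $f^*E$ modulo torsion. Then $E\mapsto E_f$ multiplies degrees by $a$, and it is exact away from finite sets.

\begin{proposition}\label{prop:plane}
Let $E$ have rank $r$ and suppose that $a+3>r^2/2$. Then the slope Harder--Narasimhan filtration of $E_f$ has the same ranks as that of $E$, and $a$ times the degrees.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. It suffices to show that $E_f$ is slope semistable whenever $E$ is. Suppose not. Let $F\subset E_f$ be the maximal destabilizing subsheaf and put $G=E_f/F$. The first two Harder--Narasimhan slopes are distinct fractions whose denominators add up to at most $r$. Hence
\[
\mu(F)-\mu_{\max}(G)\geq4/r^2.
\]
In characteristic zero, tensor products of slope semistable sheaves are slope semistable modulo torsion \cite[Theorem~3.1.4]{HL}. Thus the bundle $\mathcal H=\mathcal{H}om(F,G)^{\vee\vee}$ has $\mu_{\max}(\mathcal H)\leq-4/r^2$.

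The subsheaf $F$ defines a rational map $\gamma$ from $\mathbb A\times\PP^2$ to a Grassmann bundle of $E$ over its locally free locus, and $\gamma$ lifts $\ev$. At a point $(f',p)$, consider the tangent vectors to $\mathbb A$ given by tuples of forms vanishing at $p$. They are tangent to the fibre of $\ev$. On $\PP^2_\Omega$ they form the bundle $K^{\oplus(d+1)}$, where
\[
K=\ker\big(H^0(\cO(a))\otimes\cO\to\cO(a)\big).
\]
Differentiating $\gamma$ in these directions gives a morphism $K^{\oplus(d+1)}\to\mathcal H$ outside a finite set, and hence on all of $\PP^2_\Omega$.

The bundle $K$ is slope semistable (\cite{Fl}; see also \cite[\S1.4]{HL}), and
\[
\mu(K)=-\frac{2}{a+3}>-\frac4{r^2}.
\]
So this morphism is zero.

The group $\mathrm{GL}_3\times\mathbb G_m$ acts on $\mathbb A\times\PP^2$ by change of coordinates and by scaling the tuple. It preserves $\ev$, and it preserves $\gamma$ because $F$ is unique. In particular the domain of $\gamma$ meets $\mathbb A\times\{p_0\}$, where $p_0=(1:0:0)$. On this slice, $\gamma$ has zero derivative along the fibres of the linear map $f'\mapsto f'(1,0,0)$. It is therefore a rational function of $f'(1,0,0)$, and by scaling invariance a rational function of the point $f'(p_0)\in\PP^d$.

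Invariance under $\mathrm{GL}_3$ now shows that $\gamma=\sigma\circ\ev$ for a rational section $\sigma$ of the Grassmann bundle. The saturated subsheaf $F_0\subset E$ defined by $\sigma$ satisfies $a\mu(F_0)=\mu(F)>a\mu(E)$, a contradiction.
\end{proof}

\section{Complexity of stability}\label{sec:main}

\subsection{Fixed dimension}

\begin{theorem}\label{thm:main}
Fix $d$, and let $k$ be $\Q$ or a finite field. Given a presentation of $E$ on $\PP^d_k$ and a parameter $\alpha$, one can, in deterministic polynomial time,
\begin{itemize}
\item[(1)] compute generators and Hilbert polynomials for the terms of the Harder--Narasimhan filtration;
\item[(2)] decide whether $E$ is $\alpha$-stable, and whether it is $\alpha$-polystable, over $\bar k$.
\end{itemize}
Over an arbitrary field of characteristic zero, $(1)$ takes polynomially many arithmetic operations and zero tests.
\end{theorem}

\begin{proof}
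We need $k$ to have a certain polynomially bounded number of elements. If it is too small, we find by exhaustive search an extension of polynomial size which is large enough. The subspaces of $T_n$ computed in (1) are defined over $k$, and so are their reduced echelon bases.

Take $n=n_0$. By Lemma~\ref{lem:points}, the generic ranks of the $A_i$ are their maximal ranks at any $\beta$ values of $\tau$. We can therefore list regular values. By the same lemma, $V$ is the quotient of $T_n$ by the common kernel of the evaluation maps at $\beta$ regular values.

To obtain bases of the spaces $\cC_{i,\tau}$, start from the evaluation maps and compose repeatedly with the arrows, keeping only linearly independent maps. This stops after polynomially many steps. Each map kept is a product of polynomially many of the initial matrices, so its bit length is polynomial.

For (1), choose a prime $q$ with $2r^2<q\leq4r^2$. Let $\lambda$ run through the numbers $m/(\kappa q)$, with $q\nmid m$, which satisfy
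\[
\max_i\alpha_i(n)<\lambda<\max_i\alpha_i(n)+\dim V.
\]
By Proposition~\ref{prop:single}(1), the critical values lie in the closure of this interval, and each $\kappa p_j(n)$ is a fraction with denominator at most $r$. So none of our values of $\lambda$ is critical. Two critical values differ by at least $1/(\kappa r^2)$, so one of our values lies between them.

For each $\lambda$, take $\nu=\kappa q$ and the least admissible $D$, and form $\cB$. It has polynomial size. Theorem~\ref{thm:IQS} and Lemma~\ref{lem:matrix} produce a maximizer of $g^\Sigma$. By Proposition~\ref{prop:approx}, Lemma~\ref{lem:subspaces} and Proposition~\ref{prop:single}(2), this maximizer is one of the spaces $V_{E^j}$, and every $V_{E^j}$ with $0<j<l$ occurs. These spaces generate the $E^j$. Repeating the computation in degrees $n_0+1,\dots,n_0+d$ gives the Hilbert polynomials by interpolation.

For (2) we may assume, by (1), that $E$ is $\alpha$-semistable. Take $\lambda=p^\alpha_E(n)$ and $\nu=\kappa r$. Then $\dim V=\sum\lambda_i\rk E_i$, so $\cB$ consists of square matrices. By Proposition~\ref{prop:approx}(2), after trying at most $r\beta$ sets $\Sigma$ we find one with $\max g^\Sigma=0$. Theorem~\ref{thm:IQS} then gives an invertible $\Theta\in\cB^{[e]}$.

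Let $\cA$ be the algebra generated by $\Theta^{-1}\cB^{[e]}$. It acts on $W=V\otimes k^{e\nu D}$. For any subspace $U\subset W$ we have $\Theta U\subset\cB^{[e]}(U)$. Thus $U$ has deficiency at most zero, with equality if and only if it is $\cA$-invariant. This remains true over $\bar k$.

Now apply Lemma~\ref{lem:matrix}, Proposition~\ref{prop:approx}(1), Lemma~\ref{lem:subspaces} and Proposition~\ref{prop:single}(3) over $\bar k$. They identify the lattice of $\cA_{\bar k}$-submodules of $W_{\bar k}$ with the lattice of subobjects of $E_{\bar k}$ in the category of semistable objects with polynomial $p_E^\alpha$. An object of finite length is simple if this lattice has two elements, and semisimple if the lattice is complemented. We conclude the following.
\begin{itemize}
\item $E_{\bar k}$ is $\alpha$-stable if and only if $\cA=\End(W)$, by Burnside's theorem.
\item $E_{\bar k}$ is $\alpha$-polystable if and only if $\cA$ has zero radical, because $W$ is faithful and $k$ is perfect.
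\end{itemize}
A basis of $\cA$ is found in the same way as for $\cC_{i,\tau}$. Over $\Q$ the radical is the kernel of the trace form. Over a finite field it can be computed in deterministic polynomial time by \cite{Ro}.
\end{proof}

For pure sheaves of dimension $d$ on $\PP^N$ we use the same definitions of stability, with the multiplicity in place of the rank. Such sheaves are given as cokernels, without dividing by torsion. The next corollary completes the proof of Theorem~A.

\begin{corollary}\label{cor:pure}
Fix $N$. Statements $(1)$ and $(2)$ of Theorem~\ref{thm:main} hold for twisted quiver sheaves on $\PP^N$ which are pure of dimension $d\geq1$.
\end{corollary}

\begin{proof}
Let $L$ be the direct sum of the given graded modules. By Lemma~\ref{lem:small} we can compute its Hilbert polynomial, and its multiplicity $m$ is polynomially bounded.

Consider the hyperplanes $\sum_jc^jx_j=0$ for $Nm+1$ distinct values of $c$, enlarging $k$ if necessary. A point lies on at most $N$ of them. The support of $E$, and each of its successive proper hyperplane sections, has at most $m$ components. Hence some $d+1$ of these linear forms, say $y_0,\dots,y_d$, have no common zero on the support. We find them by exhaustive search, testing whether $L/(y_0,\dots,y_d)L$ vanishes in a degree beyond its regularity bound.

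These forms define a finite morphism $\pi$ from the scheme-theoretic support to $\PP^d$. The sheaves $\pi_*E_i$ are torsion-free and have the same Hilbert polynomials as the $E_i$. At every vertex, add loops of twist $1$ for multiplication by $x_0,\dots,x_N$. The resulting twisted quiver sheaf on $\PP^d$ has the same subobjects as $E$.

Finally, $L$ is finite over $k[y_0,\dots,y_d]$, with the same regularity. So a truncation $L_{\geq n}$, with $n$ polynomially bounded, is generated in degree $n$ over this ring, with linear relations. A presentation of polynomial size, including the arrows, is then obtained by linear algebra, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:HE}
Fix $N$. Let $X\subset\PP^N_\Q$ be smooth and geometrically connected of dimension $d\geq1$, given by equations, and let $E$ be a vector bundle on $X$, given by a presentation. Slope stability and slope polystability of $E_{\mathbb C}$ can be decided in deterministic polynomial time. So can the existence of a Hermitian--Einstein metric on $E_{\mathbb C}$.
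\end{corollary}

\begin{proof}
The last property is equivalent to slope polystability \cite{Do,UY}. For $d=1$ the claim is Corollary~\ref{cor:pure}. For $d\geq2$ we reduce to dimension $d-1$ in polynomial time.

Let $H$ be the hyperplane class, and put $\delta(E)=c_2(\mathcal End\,E)H^{d-2}$. By Lemma~\ref{lem:small}, the sheaf $\mathcal End\,E$ comes from a small module. The number $\delta(E)$ can be read off from $P_{\mathcal End\,E}-(\rk E)^2P_{\cO_X}$, so it is polynomially bounded. By local duality, $H^1(\mathcal End\,E(-a))$ is dual to the piece of degree $a$ of an $\Ext$ module. This module is small and vanishes in large degrees, hence beyond its regularity. We may therefore choose a polynomially bounded $a\geq1$ with
\[
a>\delta(E)+1\qquad\text{and}\qquad H^1(\mathcal End\,E(-a))=0.
\]

By Bertini's theorem, $Y=X\cap\{\sum c_jx_j^a=0\}$ is a smooth divisor for general $c$. The bad values of $c$ form the projection of a subset of $\PP^N\times\PP^N$ defined by equations of polynomially bounded degree. By B\'ezout's theorem they lie on a hypersurface of polynomially bounded degree. A good $c$ can thus be found in an integer box of polynomial size, smoothness being tested by the Jacobian criterion and Theorem~\ref{thm:reg}.

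We now work over $\mathbb C$. By Langer's restriction theorem \cite[Theorem~5.2]{La}, a slope stable bundle $E'$ remains slope stable on every smooth member of $|aH|$ if $a>\delta(E')+1$. Suppose that $E=\bigoplus E'_j$ is slope polystable. Each $\mathcal Hom(E'_i,E'_j)$ is semistable of degree zero, so it has $\mathrm{ch}_2\cdot H^{d-2}\leq0$ by the Bogomolov inequality and the Hodge index theorem. Thus $\delta(E'_j)\leq\delta(E)$, and every $E'_j|_Y$ is slope stable.

Conversely, suppose that $E|_Y$ is slope polystable. Then $E$ is slope semistable, so $H^0(\mathcal End\,E(-a))=0$ and $\End(E)\to\End(E|_Y)$ is bijective. The decomposition of $E|_Y$ into stable summands therefore lifts to $E$. The lifted summands have equal slopes, and they are slope stable because their restrictions are. Hence $E$ is slope stable, or slope polystable, if and only if $E|_Y$ is.
\end{proof}

\subsection{Unbounded dimension}
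We now let $d$ vary and consider a single sheaf, given as the cokernel of a matrix $A$ modulo torsion. The entries of $A$ are lists of monomials with rational coefficients.

\begin{theorem}\label{thm:unbounded}
For such sheaves on $\PP^d_\Q$, the ranks and degrees in the slope Harder--Narasimhan filtration can be computed in randomized polynomial time, with probability of error at most $1/4$. Deciding Gieseker semistability is coNP-hard, already in rank two.
\end{theorem}

\begin{proof}
We may assume $d\geq2$. Put $a=s^2$. Substituting a tuple $f'\in\mathbb A$ into $A$ gives a presentation $A(f')$ on $\PP^2$ of size at most $s^3$. For the generic tuple it presents $E_f$. By Proposition~\ref{prop:plane}, the algorithm of Theorem~\ref{thm:main}(1), run over $\Omega$, would therefore yield the required numbers.

That run consists of polynomially many arithmetic operations and zero tests. Each intermediate result is a quotient of two polynomials on $\mathbb A$, and each operation at most doubles the largest degree. Let $\Phi$ be the product of all the non-zero numerators and denominators which occur. Then $\deg\Phi\leq2^m$, where $m$ is a fixed polynomial in $s$. Whenever $\Phi(f')\neq0$, the algorithm follows the same branches on $A(f')$ and returns the same Hilbert polynomials.

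Choose the coefficients of $f'$ independently and uniformly in $\{1,\dots,2^{m+2}\}$. By the Schwartz--Zippel lemma \cite{Sz}, $\Phi(f')\neq0$ with probability at least $3/4$. The matrix $A(f')$ can be computed in polynomial time, and Theorem~\ref{thm:main} over $\Q$ proves the first claim.

For the second claim, take an instance of 3-SAT in $d$ variables. To each clause associate a product of three linear forms, using $x_0-x_j$ for the $j$-th variable and $x_j$ for its negation. Let $I$ be the ideal generated by these cubics and by the quadrics $x_j^2-x_0x_j$ for $1\leq j\leq d$. Its zero scheme $Z\subset\PP^d$ is supported on the satisfying assignments.

The matrix of Koszul relations among the generators has polynomial size, and its cokernel modulo torsion is $I$. The rank two sheaf $\cO\oplus\mathcal I_Z$ is Gieseker semistable if and only if $Z$ is empty, that is, if and only if the instance is unsatisfiable.
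\end{proof}

\begin{remark}
Theorem~\ref{thm:unbounded} shows that, unless $\mathrm P=\mathrm{NP}$, the dimension has to be fixed in Theorem~\ref{thm:main}. It does not distinguish slope stable from strictly slope semistable sheaves when $d$ varies, and we leave that case open. We have made no attempt to optimize the exponents.
\end{remark}

\end{document}
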